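\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\parskip\smallskipamount

\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Gessel's Lattice Path Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that exactly $16^n\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n}$ walks with $2n$ unit steps
  north, south, east or west lead from the origin back to itself inside the wedge
  $y\geq0$, $x+y\geq0$. The proof uses a change of variables in formal power series,
  Vieta's formulas, and the discriminant of a cubic. It depends on no earlier result about
  lattice walks, and all of its calculations are written out.
\end{abstract}

\maketitle

\section{Introduction}

A Gessel walk starts at $(0,0)$, takes its steps from
$\{{\leftarrow},{\rightarrow},{\swarrow},{\nearrow}\}$, and never visits a point with a
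negative coordinate. The shear $(x,y)\mapsto(x+y,y)$ turns the walks of the abstract into
walks of this kind. Write $f(n;i,j)$ for the number of Gessel walks of length~$n$ with
endpoint $(i,j)$, and collect these numbers in the series
\[
  F(x,y):=\sum_{n,i,j\geq0}f(n;i,j)\,x^iy^jt^n\in\Q[x,y][[t]].
\]

Kreweras~\cite{kreweras} found a product formula for the closed walks in the quadrant with
steps $\{{\leftarrow},{\downarrow},{\nearrow}\}$. Around 2001, Gessel conjectured the
following counterpart, in which $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{thm}\label{main}
  For every $n\geq0$ we have $f(2n+1;0,0)=0$ and
  \[
    f(2n;0,0)=16^n\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n}.
  \]
\end{thm}

The first proof, by Kauers, Koutschan and Zeilberger~\cite{kkz}, rests on a machine-generated
recurrence of order~32. Bostan and Kauers~\cite{bk} then showed, also by computer, that $F$
is algebraic. Bostan, Kurkova and Raschel~\cite{bkr} and later Budd~\cite{budd} gave proofs
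with elliptic functions.

The closest predecessors of this note are the power series proofs of
Bousquet-M\'elou~\cite{mbm} and of Bernardi, Bousquet-M\'elou and Raschel~\cite{bbr0,bbr},
the latter being the shortest that we know of. Both have two stages. First, a cubic equation
for $F(x,0)$ or $F(0,y)$ is derived, by coefficient extraction in symmetric functions of the
roots of the kernel, or by Tutte's method of invariants. This equation contains three
unknown series in~$t$. Second, these series are determined by the elimination procedure
of~\cite{bj}. As carried out in~\cite{mbm}, to which \cite{bbr0} refers for the details, the
second stage produces an equation of degree~8 for $F(0,0)$, which is solved with a
parametrization computed in Maple. The solution must then still be identified with Gessel's
hypergeometric series.

We keep the two stages and replace the argument in each. In Section~\ref{coordinates} we
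introduce coordinates in which the kernel relation reads $t=XY$. The cubic equation then
follows by comparing exponents, without roots of the kernel, an invariant lemma, or
cancellation of poles. In Section~\ref{vieta} a few lines with Vieta's formulas take the
place of the computer algebra. They lead to the recurrence
\begin{equation}\label{rec}
  (n+4)(3n+10)\,f(n+2;0,0)=16\,(n+1)(3n+5)\,f(n;0,0)\qquad(n\geq0),
\end{equation}
from which the theorem is immediate.

Several ingredients are borrowed, although we prove all that we use. The rational identities
\eqref{decouple} and~\eqref{invariant} are, up to normalization, the decoupling relation and
the invariants of~\cite{bbr0,bbr}, and the idea of combining them with the kernel equation
comes from there. Lemma~\ref{cubic} is a compact form of the cubic equation of~\cite{mbm},
and its proof is related to the substitution-free argument for Kreweras walks in~\cite{bbr}.
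Solving the kernel for~$t$ is in the spirit of Gessel's treatment of those
walks~\cite{gessel}. The three values of $x$ in Section~\ref{critical} are the ones used
in~\cite{mbm}. Finally, our series $v$ is such that $1/v^2$ is van Hoeij's
parameter~\cite[Appendix]{bk}, and algebraic parametrizations of hypergeometric series also
serve to finish the proof in~\cite{bkr}.

\section{The Change of Coordinates}\label{coordinates}

\subsection{The kernel equation}

A nonempty walk is a shorter walk followed by one step. The step $\leftarrow$ is forbidden on
the vertical axis, and the step $\swarrow$ on both axes. Hence
\[
  F=1+t(x+xy)F+t\,\frac{F-F(0,y)}{x}+t\,\frac{F-F(x,0)-F(0,y)+F(0,0)}{xy},
\]
that is,
\begin{equation}\label{kernel}
  \bigl(xy-t(1+y)(1+x^2y)\bigr)F=xy-tF(x,0)-t\bigl((1+y)F(0,y)-F(0,0)\bigr).
\end{equation}
We say that an identity holds \emph{on the kernel} if it holds after the substitution
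\[
  t=\frac{xy}{(1+y)(1+x^2y)}\in\Q[[x,y]].
\]
This series has no constant term, so it may be substituted into any power series in $x,y,t$.
It makes both sides of \eqref{kernel} vanish.

We need two more identities on the kernel:
\begin{align}
  \frac tx+txy&=\frac{y}{1+y},\label{decouple}\\
  \Bigl(\frac12-tx-\frac tx\Bigr)^2&=(1-y)^2\Bigl(\frac1{4(1+y)^2}-\frac{t^2}y\Bigr).
  \label{invariant}
\end{align}
The first is a rearrangement of the substitution. In the second, each side is the square of
\[
  \frac{(1-y)(1-x^2y)}{2(1+y)(1+x^2y)}.
\]

\subsection{New coordinates}

With $t$ again an independent variable, define
\[
  X:=\frac{x}{1+txF(x,0)},\qquad
  Y:=\frac y{1+y}-t^2\bigl((1+y)F(0,y)-F(0,0)\bigr).
\]
The quotients $X/x\in\Q[[x,t]]$ and $Y/y\in\Q[[y,t]]$ have constant term~$1$, so they are
units. By reversion of series,
\[
  \Q[[x,t]]=\Q[[X,t]]\qquad\text{and}\qquad\Q[[y,t]]=\Q[[Y,t]].
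\]

On the kernel, $X$ and $Y$ become power series in $x,y$ that equal $x$ and $y$, respectively,
up to terms of higher degree. Every element of $\Q[[x,y]]$ therefore has a unique expansion
as a power series in $X$ and~$Y$. Moreover, \eqref{kernel} and \eqref{decouple} give
\[
  \frac tX=\frac tx+t^2F(x,0)=\frac tx+txy-t^2\bigl((1+y)F(0,y)-F(0,0)\bigr)=Y.
\]
Thus
\begin{equation}\label{XY}
  t=XY\qquad\text{on the kernel.}
\end{equation}

\subsection{Comparing exponents}

Put
\[
  b:=1+2t^2F(0,0),\qquad L(x):=\frac tX=\frac tx+t^2F(x,0).
\]
Our aim is to determine the series~$b$.

\begin{lemma}\label{cubic}
  There are $c\in\Q[[t]]$ and $d\in t\Q[[t]]$ such that, for independent $x$ and~$t$,
  \begin{equation}\label{phi}
    \Bigl(\frac12-tx-\frac tx\Bigr)^2=\phi\bigl(L(x)\bigr),
    \qquad\text{where}\quad\phi(u):=u^2-bu+c+\frac du.
  \end{equation}
\end{lemma}

\begin{proof}
  We have
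  \[
    \frac12-tx-\frac tx=\frac b2-\frac tX+\Bigl[t^2\bigl(F(x,0)-F(0,0)\bigr)-tx\Bigr],
  \]
  and the expression in square brackets lies in $x\Q[[x,t]]=X\Q[[X,t]]$. Squaring gives
  \begin{equation}\label{A}
    \Bigl(\frac12-tx-\frac tx\Bigr)^2=L^2-bL+A(X,t)
  \end{equation}
  for some power series~$A$. The right side of \eqref{invariant} has only a simple pole at
  $y=0$, so it equals $B(Y,t)/Y$ for some power series~$B$.

  Now pass to the kernel. By \eqref{XY} we have $L=Y$ there, and \eqref{invariant} becomes
  \[
    Y\,A(X,XY)=B(Y,XY)-Y^3+Y^2\,b|_{t=XY}.
  \]
  In every monomial on the right, the exponent of $X$ is at most that of~$Y$. On the left, a
  term $X^kt^m$ of $A$ contributes $X^{k+m}Y^{m+1}$, and different terms contribute different
  monomials. So $A$ has no terms with $k\geq2$, that is, $A(X,t)=c+eX$ with $c,e\in\Q[[t]]$.
  Insert this in \eqref{A}, which holds for independent $x$ and~$t$, and put $d=te$.
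\end{proof}

\section{A Vieta-Style Elimination}\label{vieta}

The coefficients $b,c,d$ of $\phi$ are still unknown. But the critical values of $\phi$ can
be read off from the left side of~\eqref{phi}, and this is enough to find~$b$.

\subsection{Three critical points}\label{critical}

The series $L$ and $d/L$ belong to $\Q[x][[t]][1/x]$. In \eqref{phi}, and in its derivative
with respect to~$x$,
\[
  2t\Bigl(\frac1{x^2}-1\Bigr)\Bigl(\frac12-tx-\frac tx\Bigr)=\phi'\bigl(L(x)\bigr)\,L'(x),
\]
we may therefore replace $x$ by any nonzero $\xi\in\Q[[t]]$. The definition of $L$ shows that
\[
  L(\xi)=\frac t\xi\bigl(1+O(t)\bigr)\neq0,\qquad
  L'(\xi)=-\frac t{\xi^2}\bigl(1+O(t)\bigr)\neq0.
\]
The left side of the differentiated equation vanishes at $x=1$, at $x=-1$, and at the power
series $x_0=2t+\cdots$ defined by $x_0=2t(1+x_0^2)$. Consequently the three distinct power
series
\[
  \alpha:=L(1)=t+\cdots,\qquad\beta:=L(-1)=-t+\cdots,\qquad\gamma:=L(x_0)=\tfrac12+\cdots
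\]
are the roots of $u^2\phi'(u)=2u^3-bu^2-d$. By \eqref{phi},
\begin{equation}\label{values}
  \phi(\alpha)=(\tfrac12-2t)^2,\qquad\phi(\beta)=(\tfrac12+2t)^2,\qquad\phi(\gamma)=0.
\end{equation}

\subsection{A cubic with a double root}

\begin{lemma}\label{param}
  There is a series $v\in\Q[[t]]$ with constant term $1$ such that
  \[
    16t^2=\frac{(1-v^2)(1+3v^2)^3}{16v^2},\qquad b=\frac{1+6v^2-3v^4}{4v}.
  \]
\end{lemma}

\begin{proof}
  Let $s:=\alpha+\beta$ and $r:=s+4\gamma$. Their constant terms are $0$ and~$2$. Vieta's
  formulas for $2u^3-bu^2-d$ say that $s+\gamma=b/2$ and $\alpha\beta=-s\gamma$. Hence
  \[
    2b=r+3s,\qquad(\alpha-\beta)^2=rs.
  \]
  For $u\in\{\alpha,\beta,\gamma\}$ we have $d/u=2u^2-bu$, and so $\phi(u)=3u^2-2bu+c$.
  Taking differences in \eqref{values} removes~$c$:
  \begin{align*}
    4t=\phi(\beta)-\phi(\alpha)&=(\alpha-\beta)(2b-3s)=(\alpha-\beta)\,r,\\
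    \tfrac12+8t^2=\phi(\alpha)+\phi(\beta)-2\phi(\gamma)
      &=3(\alpha^2+\beta^2)-6\gamma^2+2b(2\gamma-s)\\
      &=\tfrac32(s^2+rs)-\tfrac38(r-s)^2+\tfrac12(r^2-9s^2)\\
      &=\tfrac18(r^2+18rs-27s^2).
  \end{align*}
  Squaring the first equation gives $16t^2=r^3s$. The second then becomes
  \[
    r^2+18rs-27s^2-4r^3s-4=0.
  \]

  The left side is exactly the discriminant of $C(u):=u^3-ru^2+u-s$. So $C$ has a root $v$ in
  common with $C'(u)=3u^2-2ru+1$. The roots $\frac13(r\pm\sqrt{r^2-3})$ of $C'$ lie in
  $\Q[[t]]$ and have constant terms $1$ and~$\frac13$. Since $C(u)=u(u-1)^2$ at $t=0$, the
  constant term of $v$ is~$1$. Solving $C'(v)=0$ for~$r$ and then $C(v)=0$ for~$s$ gives
  \[
    r=\frac{1+3v^2}{2v},\qquad s=\frac{v(1-v^2)}2.
  \]
  The lemma follows on substituting these into $16t^2=r^3s$ and $2b=r+3s$.
\end{proof}

\subsection{Proof of Gessel's formula}

Let $D:=t\,\frac{\mathrm d}{\mathrm dt}$, and abbreviate
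\[
  p:=1-v^2,\qquad q:=1+3v^2,\qquad h:=(1-3v^2)^2=4-3pq=q^2-12v^2.
\]
Lemma~\ref{param} reads $16t^2=pq^3/(16v^2)$ and $b=v+pq/(4v)$. The logarithmic derivative
of the first equation is
\[
  2=\Bigl(-\frac{2v}p+\frac{18v}q-\frac2v\Bigr)Dv=-\frac{2h}{vpq}\,Dv.
\]
Since $\mathrm db/\mathrm dv=-h/(4v^2)$, we obtain
\[
  Dv=-\frac{vpq}h,\qquad Db=\frac{pq}{4v}=b-v.
\]
Therefore
\[
  v-3Dv=\frac{v(h+3pq)}h=\frac{4v}h,\qquad
  Db-3Dv=\frac{pq(h+12v^2)}{4vh}=\frac{pq^3}{4vh}.
\]
The second expression is $16t^2$ times the first. Because $v=(1-D)b$, this says that
\[
  D(3D-2)\,b=16t^2\,(D-1)(3D-1)\,b.
\]

Recall that $b=1+2\sum_{n\geq0}f(n;0,0)\,t^{n+2}$. Comparing the coefficients of $t^{n+4}$
in the last equation yields the recurrence~\eqref{rec}. As $f(1;0,0)=0$, all terms of odd
index vanish. For even index we have $f(0;0,0)=1$ and
\[
  f(2n+2;0,0)=16\,\frac{(n+\frac56)(n+\frac12)}{(n+\frac53)(n+2)}\,f(2n;0,0)\qquad(n\geq0).
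\]
Theorem~\ref{main} follows by induction.\qed

\section{Conclusion}

The same argument recovers the theorem of Bostan and Kauers that $F$ is algebraic. The series
$v$ is algebraic, hence so are $b,r,s,\gamma$, and with them $c=2b\gamma-3\gamma^2$ and
$d=2\gamma^3-b\gamma^2$. Thus \eqref{phi} shows that $F(x,0)$ is algebraic. On the kernel,
the right side of \eqref{invariant} equals $\phi(Y)$. This remains true for independent $y$
and~$t$, because $t=XY$ sends distinct monomials $Y^kt^m$ to distinct monomials. So $F(0,y)$
is algebraic, and by \eqref{kernel} so is~$F$.

Kauers, Koutschan and Zeilberger ended their paper by asking for a self-contained proof of at
most five pages, found by a human without a computer. The proof above was written by an AI
system, so it does not meet the condition on its origin. It does fit within that length, and
a reader can check every line of it by hand.

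\end{document}
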